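# Spherical two-distance sets with fixed angles: where the Jiang–Tidor–Yao–Zhang–Zhao conjecture fails and where it holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_{\alpha,\beta}(d)$ be the largest number of unit vectors in $\mathbb R^d$ with pairwise inner products in $\{\alpha,\beta\}$, where $\beta<0\le\alpha$. Jiang, Tidor, Yao, Zhang and Zhao conjectured a formula for $\lim N_{\alpha,\beta}(d)/d$ in terms of $\lambda=(1-\alpha)/(\alpha-\beta)$ and $p=\lfloor-\alpha/\beta\rfloor+1$, and proved it for $p\le2$. We disprove the conjecture for every $p\ge3$, and show that it can be wrong by an arbitrarily large factor. For integer $\lambda$, we prove that it is false whenever $3\le p\le c\lambda^2$ and true whenever $p\ge C\lambda^{29}$.

## 1. Introduction

A spherical two-distance set is a set of unit vectors with at most two pairwise inner products. Barg, Glazyrin, Okoudjou and Yu [2] classified the non-equiangular ones that are tight frames. The underlying extremal question is how large a two-distance set can be. When the inner products are unrestricted, Glazyrin and Yu [6] answered it in almost all dimensions. We study the question for prescribed inner products, which contains the problem of equiangular lines with a fixed angle.

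Fix $-1\le\beta<0\le\alpha<1$ and put
$$\lambda=\frac{1-\alpha}{\alpha-\beta},\qquad p=\Big\lfloor-\frac\alpha\beta\Big\rfloor+1 .$$
Every $\lambda>0$ and every integer $p\ge1$ arise from a continuum of pairs $(\alpha,\beta)$. Terms $O(1)$ may depend on $\alpha$ and $\beta$.

Call a symmetric matrix $M$, indexed by a finite set $V$, **admissible** if its diagonal entries equal $\lambda$ and $V$ is coloured with at most $p$ colours so that, for $u\ne v$,
$$M_{uv}\in\{0,1\}\ \text{ if the colours differ},\qquad M_{uv}\in\{0,-1\}\ \text{ if the colours agree}.\tag{1}$$
Define
$$R_p(\lambda)=\sup\{\,|V|/\operatorname{rank}M:\ M\text{ admissible and positive semidefinite}\,\}.$$
The admissible matrices are the matrices $\lambda I-A$, where $A$ is the adjacency matrix of a signed graph of chromatic number at most $p$ in the sense of [10]. In the notation of that paper, $R_p(\lambda)=k_p(\lambda)/(k_p(\lambda)-1)$, read as $1$ if $k_p(\lambda)=\infty$.

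**Conjecture** (Jiang, Tidor, Yao, Zhang and Zhao [10, Conjecture 1.11]). $\displaystyle\lim_{d\to\infty}N_{\alpha,\beta}(d)/d=R_p(\lambda)$.

### Previous results

- Neumaier [13] showed that $N_{\alpha,\beta}(d)\le2d+1$ unless $\lambda$ is an integer. So the integer case is the only one in which the ratio can exceed 2 in the limit.
- Bukh [4] proved a linear upper bound. Balla, Dräxler, Keevash and Sudakov [1] improved it to $2(1-\alpha/\beta+o(1))d$.
- The equiangular case $\alpha=-\beta$ was solved in [9].
- The inequality $\liminf N_{\alpha,\beta}(d)/d\ge R_p(\lambda)$ is [10, Proposition 2.2]. That paper proves the conjecture for $p\le2$, for $\lambda\in\{1,\sqrt2,\sqrt3\}$, and for certain other irrational $\lambda$. For integer $\lambda$ and $p\ge2$, its general upper bound is $\frac{(\lambda+1)p}{2\lambda}d+O(1)$.
- Jiang and Polyanskii [8] proved the conjecture for $\lambda<\lambda^*\approx2.0198$.

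To our knowledge, no counterexample was known, and no case with $p\ge3$ and integer $\lambda\ge3$ had been decided.

### New results

**Theorem 1.** There are absolute constants $c,C>0$ such that the following hold whenever $\lambda$ is a positive integer.

**(a)** If $3\le p\le c\lambda^2$, the conjecture is false:
$$\liminf_{d\to\infty} N_{\alpha,\beta}(d)/d>R_p(\lambda).$$

**(b)** If $p\ge C\lambda^{29}$, the conjecture is true. Moreover, $N_{\alpha,\beta}(d)\le R_p(\lambda)d+O(1)$ and
$$\frac p\lambda\ \le\ \lim_{d\to\infty}\frac{N_{\alpha,\beta}(d)}d\ \le\ 1+\frac{p-1}\lambda .$$

Thus $p=1$ and $p=2$ are the only values of $p$ for which the conjecture holds for all $\lambda$. Part (a) follows by comparing the bound $R_p(\lambda)\le1+(p-1)/\lambda$ of Lemma 3 with three constructions.

**Theorem 2.** Let $\lambda$ be a positive integer. Then $N_{\alpha,\beta}(d)\ge Rd-O(1)$ in each of the following cases.

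1. $p\ge5$, $\lambda\ge10^5$, and $R=16/15$.
2. $p\ge3$, $\lambda$ exceeds an absolute constant, and $R=1+1/(53\sqrt\lambda)$.
3. $p\le\lambda^2$, and $R=\frac1{336}(p^2/\lambda)^{1/3}$.

For fixed $p\ge5$, the conjectured limit tends to $1$ as $\lambda\to\infty$, whereas the true ratio stays bounded away from $1$ along the integers. For $p=\lambda$, the conjectured limit is below $2$, whereas the true ratio is at least $\lambda^{1/3}/336$. A small explicit counterexample is
$$N_{1/56,\,-1/224}(d)\ge\tfrac{95}{87}\,d-O(1).\tag{2}$$
Here $\lambda=44$ and $p=5$, so the conjectured limit is at most $12/11<95/87$.

The counterexamples rest on one observation. An admissible matrix need not be positive semidefinite to produce a two-distance set. It may have a few negative eigenvalues, provided that the colour classes account for them. We use expanders to arrange that the only negative eigenvalues are of this kind. For Theorem 1(b), we show that once $p$ is large, the part of the matrix responsible for negative eigenvalues costs too much rank to be useful.

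From now on $\lambda$ is a positive integer. We write $J$ and $\mathbf 1$ for all-ones matrices and vectors, and $[n]=\{1,\dots,n\}$.

## 2. Tools

### 2.1 The conjectured value

The upper bound below combines the argument of Hoffman's chromatic bound with the frame potential inequality.

**Lemma 3.** For $p\ge2$, we have $p/\lambda\le R_p(\lambda)\le1+(p-1)/\lambda$.

*Proof.* Let $M\succeq0$ be admissible of order $n$, with $e_+$ off-diagonal entries equal to $1$ and $e_-$ equal to $-1$. Let $K_0$ have entry $p-1$ where the colours agree and $-1$ elsewhere. Then $K_0\succeq0$, so
$$0\le\operatorname{tr}(MK_0)=(p-1)(\lambda n-e_-)-e_+ .$$
Hence $e_++e_-\le(p-1)\lambda n$, and
$$\operatorname{rank}M\ge\frac{(\operatorname{tr}M)^2}{\operatorname{tr}M^2}\ge\frac{\lambda^2n^2}{\lambda^2n+(p-1)\lambda n}.$$
This proves the upper bound.

For the lower bound, take a prime $\ell\ge\max(p,\lambda)$. For $a\in[p]$ and $b\in\mathbb F_\ell$, give colour $a$ to the set $\{(x,ax+b):x\in[\lambda]\}\subseteq[\lambda]\times\mathbb F_\ell$. The Gram matrix of these $p\ell$ indicator vectors is admissible and has rank at most $\lambda\ell$. ∎

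### 2.2 Two-distance sets from indefinite matrices

Put $\theta=-\beta/(\alpha-\beta)$, so that $p=\lfloor1/\theta\rfloor$. Given a colouring with at most $p$ colours, define
$$K_{uv}=\begin{cases}1-\theta&\text{if }u,v\text{ have the same colour},\\-\theta&\text{otherwise.}\end{cases}\tag{3}$$
Then $\operatorname{rank}K\le p$. If $M$ is admissible, the matrix $(\alpha-\beta)(M+K)$ has diagonal $1$ and off-diagonal entries in $\{\alpha,\beta\}$.

**Lemma 4.** For every sufficiently large $n$, let $M_n$ be a symmetric matrix with diagonal $\lambda$ on a set $V_n$. Suppose $V_n$ is partitioned into a fixed number of *types*. Type $j$ has $\nu_jn$ elements, all of one colour, where $\nu_j>0$ and the colour do not depend on $n$. Suppose exactly $p_0\le p$ colours are used. Let $Z$ be the space of functions constant on each type. Assume:

- **(E1)** All but $O(1)$ off-diagonal entries satisfy (1).
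- **(E2)** For $u$ of type $i$, the sum of $(M_n)_{uv}$ over all $v$ of type $j$ depends only on $i$ and $j$, and not on $u$ or $n$.
- **(E3)** $f^TM_nf\ge0$ for all $f\in Z^\perp$.
- **(E4)** $f^TM_nf>0$ for every nonzero $f\in Z$ that has the same sum on all $p_0$ colour classes.
- **(E5)** $\operatorname{rank}M_n\le|V_n|/R$.

Then $N_{\alpha,\beta}(d)\ge Rd-O(1)$.

*Proof.* If $f$ has sums $s_1,\dots,s_{p_0}$ on the colour classes, then $f^TKf=\sum s_i^2-\theta(\sum s_i)^2$. Since $\theta\le1/p_0$, this is nonnegative, and it vanishes only if all the $s_i$ are equal.

By (E2), $M_n$ preserves $Z$ and $Z^\perp$. The matrix $K$ vanishes on $Z^\perp$, so $M_n+K\succeq0$ there by (E3).

In the basis of normalized type indicators, $M_n+K$ acts on $Z$ as $\bar M+n\bar K$, where $\bar M$ and $\bar K\succeq0$ do not depend on $n$. This matrix is positive definite for large $n$. Otherwise, unit vectors $f_n$ with $f_n^T(\bar M+n\bar K)f_n\le0$ would accumulate at a unit vector $f\in\ker\bar K$ with $f^T\bar Mf\le0$, contradicting (E4).

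Thus $M_n+K\succeq0$. After deleting $O(1)$ indices, $(\alpha-\beta)(M_n+K)$ is the Gram matrix of $|V_n|-O(1)$ unit vectors with inner products in $\{\alpha,\beta\}$. Its rank is at most $|V_n|/R+p$. Given $d$, take the largest $n$ for which this is at most $d$. ∎

If the types are the colour classes, they have equal sizes, and $\mathbf 1^TM_n\mathbf 1>0$, then (E4) holds automatically.

### 2.3 Random partitions

Let $\mathcal T$ and $\mathcal I$ be sets of fixed sizes $t$ and $s$, and let $\Omega=\mathcal I\times[n]$. Choose independent uniformly random permutations $\sigma_{\tau i}$ of $[n]$, for $\tau\in\mathcal T$ and $i\in\mathcal I$. For $g\in[n]$, the *cell* $(\tau,g)$ is the set $\{(i,\sigma_{\tau i}(g)):i\in\mathcal I\}$. For each $\tau$, these cells partition $\Omega$. We call this *$t$ random partitions with cells of size $s$*.

For a $\mathcal T\times\mathcal I$ complex matrix $\omega$ with entries of modulus $1$, define
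$$(B_\omega f)(\tau,g)=\sum_{i\in\mathcal I}\omega_{\tau i}\,f(i,\sigma_{\tau i}(g)).$$
For $\omega=J$ this is the incidence matrix $B$ of cells and elements. The matrix $B^TB$ has diagonal $t$ and row sums $ts$. Put
$$\rho(s,t)=\big(\sqrt{s-1}+\sqrt{t-1}\big)^2 .$$

**Lemma 5.** Fix $s,t\ge2$, a matrix $\omega$ as above, and a number $\rho'>\rho(s,t)$. With probability tending to $1$ as $n\to\infty$,
$$\|B_\omega\|^2\le\max\{\|\omega\|^2,\rho'\},\qquad\text{and}\qquad\|Bf\|^2\le\rho'\|f\|^2\ \text{ for all }f\perp\mathbf 1 .$$

*Proof.* We use the theorem of Bordenave and Collins [3, Theorem 2]. Let $a_j$ be fixed $r\times r$ complex matrices and let $P_j$ be independent uniformly random $n\times n$ permutation matrices. The theorem implies that the norm of $\sum_j(a_j\otimes P_j+a_j^*\otimes P_j^{-1})$ on $\mathbb C^r\otimes\mathbf 1^\perp$ converges in probability. The limit is the norm of the same expression with the $P_j$ replaced by the generators of a free group in its regular representation.

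Write $B_\omega=\sum\omega_{\tau i}E_{\tau i}\otimes P_{\tau i}$, where the $E_{\tau i}$ are matrix units. Apply the theorem to $\left(\begin{smallmatrix}0&B_\omega\\B_\omega^*&0\end{smallmatrix}\right)$. Each pair $(\tau,i)$ has its own free generator. So the limit is the adjacency operator of a disjoint union of $(s,t)$-biregular trees, with edge weights of modulus $1$. Its norm is at most that of the unweighted tree, which is $\sqrt{s-1}+\sqrt{t-1}$.

This bounds $B_\omega:\mathbb C^{\mathcal I}\otimes\mathbf 1^\perp\to\mathbb C^{\mathcal T}\otimes\mathbf 1^\perp$. On the orthogonal complement $\mathbb C^{\mathcal I}\otimes\mathbf 1$, the operator acts as $\omega$, with image in $\mathbb C^{\mathcal T}\otimes\mathbf 1$. Finally, $\omega=J$ annihilates vectors with sum zero. ∎

We also need an elementary observation. Suppose a bounded number of independent random partitions of a set of size $O(n)$ is given. Consider pairs of elements that lie together in each partition with probability $O(1/n)$, and call such a pair *bad* if it lies together in two of the partitions. The expected number of bad pairs is $O(1)$. By Markov's inequality, there are $O(1)$ bad pairs with probability at least $1/2$.

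In each construction below, we fix for every large $n$ an outcome that has $O(1)$ bad pairs and satisfies the finitely many instances of Lemma 5 that we use.

## 3. Five colours: proof of Theorem 2(1) and of (2)

Write $\lambda=4t+3t'$ with $t'\in\{0,1,2,3\}$, and let $s\ge2$ be an integer. On a set $\Omega$ of size $200sn$, take $t$ random partitions with cells of size $s$. Independently, take $t'$ random partitions with cells of size $200$. Let $B$ and $B'$ be their incidence matrices, and put $Q=B^TB$ and $Q'=B'^TB'$. If $t'=0$, then $Q'=0$.

Colour $V=\Omega\times[5]$ by the second coordinate, let the types be the colour classes, and set
$$M=\lambda I+(Q-tI)\otimes(J_5-I_5)+(Q'-t'I)\otimes(J_5-2I_5).$$
The diagonal is $\lambda$, and (1) fails only at entries arising from bad pairs. So (E1) holds. Conditions (E2) and (E4) hold because $Q$ and $Q'$ have constant row sums and $\mathbf 1^TM\mathbf 1>0$.

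On $\mathbb R^\Omega\otimes\mathbf 1$, the matrix $M$ acts as $4Q+3Q'$. This is positive semidefinite, and its rank is at most the total number of cells. Hence
$$\frac{\operatorname{rank}M}{|V|}\le\frac15\Big(4+\frac ts+\frac{t'}{200}\Big).\tag{4}$$

For $e\in\mathbb R^5$ with $e\perp\mathbf 1$, the matrix $M$ acts on $\mathbb R^\Omega\otimes e$ as $5(t+t')I-Q-2Q'$. If $f\in Z^\perp$, then the component of $f$ in this subspace is $\varphi\otimes e$ with $\varphi\perp\mathbf 1$. Also $\|Q'\|\le200t'$. By Lemma 5, (E3) therefore holds provided that
$$\rho(s,t)+400t'<5t.\tag{5}$$

If $\lambda\ge10^5$, take $s=\lceil3t/2\rceil$. Then $t>24000$ and $\rho(s,t)<(1+\sqrt{3/2})^2t<4.95t$, so (5) holds. The right side of (4) is at most $\frac15(4+\frac23+\frac3{200})<\frac{15}{16}$. Lemma 4 gives Theorem 2(1).

If $\lambda=44$, take $t=11$, $t'=0$ and $s=19$. Then $\rho(19,11)=28+2\sqrt{180}<55$, and the right side of (4) equals $87/95$. This proves (2). ∎

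## 4. Three colours: proof of Theorem 2(2)

Let $\lambda$ be large. By the prime number theorem, there is a prime $b$ with $\sqrt\lambda\le b\le1.2\sqrt\lambda$.

**A small matrix.** By the four-square theorem, write
$$\lambda=2(j_1^2+j_2^2+j_3^2+j_4^2)+\delta,\qquad\delta\in\{0,1\},\quad 0\le j_k\le b.$$
Let $C_k$ be a $b\times b$ circulant $0/1$ matrix with $j_k$ ones in each row. Let $C_0$ be the $6b\times2b$ matrix with the six block rows
$$(C_k\ \ C_k)\quad(1\le k\le4),\qquad(\delta I\ \ 0),\qquad(0\ \ \delta I).$$
Index its columns by $\mathbb F_b\times\{1,2\}$. On any space of functions with a coordinate in $\{1,2\}$, let $X$ be the involution that exchanges $1$ and $2$.

The matrix $C_0^TC_0$ is nonnegative with row sums $\lambda$. So $C_0^TC_0\preceq\lambda I$ and $C_0^TC_0\mathbf 1=\lambda\mathbf 1$. It commutes with $X$, and it equals $\delta I$ on the $(-1)$-eigenspace of $X$.

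**The construction.** Put $s=\lceil\lambda/7\rceil$, and choose $\mathcal T,\mathcal I\subseteq\mathbb F_b^2$ of sizes $\lambda$ and $s$. Take the corresponding random partitions of $\Omega=\mathcal I\times[n]$, with set of cells $\mathcal C=\mathcal T\times[n]$. Let
$$V_0=\Omega\times\mathbb F_b\times\{1,2\},\qquad V_1=\mathcal C\times[6b].$$
Colour $V_0$ by its last coordinate, and give $V_1$ colour $3$. There are eight types: the two colour classes of $V_0$, and the six parts of $V_1$ given by the block rows of $C_0$.

Define $\Phi:\mathbb R^{V_0}\to\mathbb R^{\mathcal C\times\mathbb F_b\times\{1,2\}}$ by
$$(\Phi f)(\tau,g,y,e)=\sum_{i\in\mathcal I}f\big(i,\ \sigma_{\tau i}(g),\ y+\tau\cdot i,\ e\big),$$
where $\tau\cdot i$ is the dot product in $\mathbb F_b^2$. This is a $0/1$ matrix with $s$ ones in each row and $\lambda$ in each column, and $\Phi X=X\Phi$. Put $F=I_{\mathcal C}\otimes C_0$. On $V=V_1\sqcup V_0$, set
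$$M=\begin{pmatrix}\lambda I&F\Phi\\ \Phi^TF^T&\lambda I+(\Phi^T\Phi-\lambda I)X\end{pmatrix}.$$

**Conditions (E1) and (E2).** Each column of $\Phi$ has at most one nonzero entry in the rows of a given cell. So $F\Phi$ is a $0/1$ matrix. The matrix $(\Phi^T\Phi-\lambda I)X$ vanishes within each colour class, and its other entries are $0$ or $1$ except over bad pairs of $\Omega$. This gives (E1). Condition (E2) follows from the constant row and column sums of $\Phi$ and of each $b\times b$ block of $C_0$.

**Condition (E3).** For $f=(f_1,f_0)$, completing the square gives
$$f^TMf=\lambda\|f_1+\lambda^{-1}F\Phi f_0\|^2+f_0^TSf_0,\qquad S=\lambda(I-X)+\Phi^T(X-\lambda^{-1}F^TF)\Phi.\tag{6}$$
The matrix $S$ commutes with $X$.

On the $(+1)$-eigenspace of $X$, it equals $\Phi^T(I-\lambda^{-1}F^TF)\Phi\succeq0$. It annihilates every function on $V_0$ that depends only on the $\Omega$-coordinate.

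On the $(-1)$-eigenspace, it equals $2\lambda I-(1+\delta/\lambda)\Phi^T\Phi$. Take the Fourier transform in the coordinate $y$. On the component of a character $\chi$ of $\mathbb F_b$, the map $\Phi$ acts as $B_\omega$ with $\omega_{\tau i}=\chi(\tau\cdot i)$. For nontrivial $\chi$, the matrix $\omega$ is a submatrix of the character table of $\mathbb F_b^2$, so $\|\omega\|^2\le b^2\le1.44\lambda$. Also
$$\rho(s,\lambda)<(1+1/\sqrt7)^2\lambda<1.9\lambda .$$
By Lemma 5, $\|\Phi f_0\|^2\le1.9\lambda\|f_0\|^2$ whenever $f_0$ has sum zero on both colour classes of $V_0$. This zero-sum property passes to the components of $f_0$ in the two eigenspaces of $X$. Since $1.9(\lambda+1)\le2\lambda$ for $\lambda\ge19$, (E3) follows.

**Condition (E4).** Let $f\in Z$ have equal sums on the three colours. Then $f_0=a\mathbf 1$ for some $a$, so $Sf_0=0$. By (6), $f^TMf\ge0$, with equality only if $f_1=-a\lambda^{-1}F\Phi\mathbf 1$. In that case $a\sum_vf_1(v)\le0$. But $\sum_vf_1(v)=a|V_0|/2$, so $a=0$ and $f=0$.

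**Condition (E5).** Since $S$ is the Schur complement of $\lambda I$ in $M$, we have $\dim\ker M=\dim\ker S\ge|\Omega|=sn$. Moreover,
$$|V|=2bsn+6b\lambda n\le44b\,sn\le53\sqrt\lambda\;sn .$$
Thus $\operatorname{rank}M\le\big(1-\frac1{53\sqrt\lambda}\big)|V|$, and Lemma 4 applies. ∎

## 5. An unbounded gap: proof of Theorem 2(3)

**Proposition 6.** Let $8\le h\le q$ be powers of $2$ with $qh\le p$ and $\lambda\ge4q^2/h$. Then $N_{\alpha,\beta}(d)\ge Rd-O(1)$, where $1/R=\lambda/q^2+5/h$.

*Proof.* Put $m=q/4$ and $s=4q/h$. Choose a surjective additive homomorphism $\pi:\mathbb F_q\to U$ onto a group of order $m$. Choose a map $\psi:\mathbb F_q\to[h]$ whose fibres all have size $q/h$.

Give the triple $(a,b,c)\in\mathbb F_q^3$ the *colour* $(a,\psi(b))$ and the *label* $\pi(c)$. There are $qh$ colours. A *group* is the set of all triples with a given colour and label. Each group has $s$ elements.

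**A finite block.** To $(a,b,c,u)\in\mathbb F_q^3\times U$, associate the curve
$$\{(x,\ ax+b,\ \pi(cx)+u):x\in\mathbb F_q\}\subseteq\mathbb F_q^2\times U .$$
Define a symmetric matrix $W$ on $\mathbb F_q^3\times U$ with diagonal $q$. Its entry at distinct indices $(a,b,c,u)$ and $(a',b',c',u')$ is $1$ in the following two cases, and $0$ otherwise:

- $a\ne a'$ and the two curves meet;
- $a=a'$, $\psi(b)\ne\psi(b')$ and $\pi(c)=\pi(c')$.

In both cases the colours differ.

Let $D$ be the point–curve incidence matrix, which has $q^2m$ rows. Split $D^TD$ into $m\times m$ blocks indexed by pairs of triples. Such a block is

- a permutation matrix if $a\ne a'$;
- zero if $a=a'$ and $b\ne b'$;
- $4J$ if $(a,b)=(a',b')$ and $c\ne c'$;
- $qI$ if the triples are equal.

So every block of $W-D^TD$ is a multiple of $J$, and every block of $W$ has constant row and column sums. The sum of a row of $W$ over any other colour is $q^2/h$. Indeed, for $a'\ne a$ each of the $q^2/h$ triples of that colour contributes $1$, and for $a'=a$ exactly $s$ triples contribute $m$ each.

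Let $Y$ be the space of functions that do not depend on $u$. Then $W$ preserves $Y$ and $Y^\perp$. On $Y^\perp$ it agrees with $D^TD$, so
$$W|_{Y^\perp}\succeq0,\qquad\operatorname{rank}W|_{Y^\perp}\le q^2m.\tag{7}$$

On $Y\cong\mathbb R^{\mathbb F_q^3}$, it acts as $qI+(J-E_1)+m(E_2-E_3)$. Here $E_1$, $E_2$ and $E_3$ are the $0/1$ matrices of the relations "same $a$", "same $a$ and same label", and "same group". There are $m$ labels, so $E_1\preceq mE_2$ by Cauchy–Schwarz. Hence
$$W|_Y\succeq qI-mE_3.\tag{8}$$

**Assembling the blocks.** Write $\lambda=tq+t'$ with $0\le t'<q$. The hypothesis on $\lambda$ gives $t\ge s$.

Independently for each colour $\kappa$, take $t$ random partitions, with cells of size $s$, of a set $\Omega_\kappa$ of size $smn$. Let $B_\kappa$ be the incidence matrix. Index the $mn$ cells of each partition by $[n]\times U$ in a fixed way.

For $\tau\in[t]$ and $g\in[n]$, let $\Omega(\tau,g)$ be the union, over all colours $\kappa$ and all $\ell\in U$, of the cell $(g,\ell)$ in the $\tau$-th partition of $\Omega_\kappa$. Identify $\Omega(\tau,g)$ with $\mathbb F_q^3$ so that this cell becomes the group with colour $\kappa$ and label $\ell$.

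Let $V=\bigsqcup_\kappa(\Omega_\kappa\times U)$, coloured by $\kappa$, with the colour classes as types. Then $|V|=q^3mn$. Let $M_1$ be the sum, over all $(\tau,g)$, of a copy of $W$ placed on $\Omega(\tau,g)\times U$.

Next take $t'$ further independent partitions of $V$, each uniformly random among the partitions into sets that contain exactly one vertex of every colour. Let $M_2$ be the sum of the all-ones matrices on all these sets. Put $M=M_1+M_2$.

**Verification.** The diagonal of $M$ is $tq+t'=\lambda$. The entries between distinct vertices of the same colour are zero. The entries between different colours are $0$ or $1$, except at $O(1)$ bad pairs. Each row has sum $tq^2/h+t'$ over each other colour. So (E1), (E2) and (E4) hold.

Now let $Y\subseteq\mathbb R^V$ denote the functions that do not depend on the $U$-coordinate. The matrix $M_1$ preserves $Y$, and $M_1\succeq0$ on $Y^\perp$ by (7). By (8),
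$$M_1|_Y\succeq tqI-m\bigoplus_\kappa B_\kappa^TB_\kappa .$$
Since $s\le t$, we have $\rho(s,t)<4t=tq/m$. By Lemma 5, the right side is nonnegative on functions with sum zero on each $\Omega_\kappa$. As $Z\subseteq Y$ and $M_2\succeq0$, (E3) follows.

Finally, by (7),
$$\operatorname{rank}M\le tnq^2m+\dim Y+\operatorname{rank}M_2\le|V|\Big(\frac tq+\frac4q+\frac{t'}{qh}\Big)\le|V|\Big(\frac\lambda{q^2}+\frac5h\Big).$$
Lemma 4 completes the proof. ∎

*Proof of Theorem 2(3).* Put $x=(p^2/\lambda)^{1/3}$ and $y=(p\lambda)^{1/3}$. Then $xy=p$ and $y^2/x=\lambda$, and $x\le y$ because $p\le\lambda^2$. There are always $d$ unit vectors in $\mathbb R^d$ with all inner products equal to $\alpha$, so we may assume $x>336$.

Let $h$ and $q$ be the largest powers of $2$ not exceeding $x/8$ and $y/8$, respectively. Then $8\le h\le q$, $qh\le p$ and $4q^2/h<y^2/x=\lambda$. Moreover,
$$\frac\lambda{q^2}+\frac5h<\frac{256}x+\frac{80}x=\frac{336}x .$$
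Apply Proposition 6. ∎

*Proof of Theorem 1(a).* If $c$ is small, then $3\le p\le c\lambda^2$ forces $\lambda$ to be large. By Lemma 3, it suffices to find a value of $R$ in Theorem 2 that exceeds $1+(p-1)/\lambda$.

- If $p\in\{3,4\}$, use part (2), since $1/(53\sqrt\lambda)>3/\lambda$ for large $\lambda$.
- If $5\le p\le\lambda/15$, use part (1).
- If $\lambda/15<p\le c\lambda^2$, then $1+(p-1)/\lambda<16p/\lambda$. Part (3) gives $R\ge\frac{c^{-1/3}}{336}\cdot\frac p\lambda$, which is larger when $c$ is small. ∎

## 6. The conjecture holds for large $p$

The case $\lambda=1$ is proved in [10], so let $\lambda\ge2$. In this section, bounds of the form $O(\lambda^j)$ have absolute constants. Call a symmetric matrix *$k$-positive* if all its principal submatrices of order at most $k$ are positive semidefinite.

We use the following result of Jin, Milojević, Tomon and Zhang [11, Theorem 1.2 with $\gamma=1/11$].

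> There is an absolute integer $d_0$ such that every graph with average degree $\bar d\ge d_0$ and smallest eigenvalue at least $-\bar d^{\,1/11}$ contains a complete subgraph on at least $\bar d^{\,7/11}$ vertices.

The next lemma follows the quasi-clique method of Hoffman [7] and of Kim, Koolen and Yang [12]; see [5] for signed graphs. We need a version with a local hypothesis and polynomial bounds.

**Lemma 7.** There are integers $k=k(\lambda)$ and $D=O(\lambda^{14})$, independent of $p$, such that every $k$-positive admissible matrix can be written as
$$M=H^TH+S,$$
where $H$ is a $0/1$ matrix, $S$ has nonnegative diagonal, and each row of $S$ has at most $D$ nonzero off-diagonal entries.

*Proof.* Put
$$L=100\lambda^4,\qquad\eta=\frac{2\lambda^2}L=\frac1{50\lambda^2},\qquad d_1=\max\{d_0,(2\lambda)^{11}\},$$
$$D_0=4\lambda(d_1+\lambda),\qquad k=D_0+(\lambda+2)L .$$
Identify vertices with basis vectors, and write $\langle z,w\rangle=z^TMw$. Each use of the Cauchy–Schwarz inequality below involves at most $k$ vertices, so it is valid.

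A *clique* will mean a set $Q$ of exactly $L$ vertices whose mutual entries all equal $1$. Its vertices have distinct colours. Put
$$e_Q=\frac1L\sum_{v\in Q}v,\qquad\widehat Q=\{y:\langle y,e_Q\rangle>1/2\}.$$
We call the sets $\widehat Q$ *quasi-cliques*. For $v\in Q$,
$$\langle v,e_Q\rangle=\langle e_Q,e_Q\rangle=1+(\lambda-1)/L\le1+\eta .$$

**Step 1. For every vertex $y$, we have $|\langle y,e_Q\rangle-\mathbf 1_{\widehat Q}(y)|\le\eta$.**

Let $z$ be a vertex or a vector $e_{Q'}$. For $v\in Q$, put $c_v=\langle z,v\rangle-\langle z,e_Q\rangle$, and let $w=\sum c_vv$. Since $\sum c_v=0$, we have $\langle z,w\rangle=\sum c_v^2$ and $\langle w,w\rangle=(\lambda-1)\sum c_v^2$. Cauchy–Schwarz gives the variance bound
$$\operatorname{Var}_{v\in Q}\langle z,v\rangle=\frac1L\sum_{v\in Q}c_v^2\le\frac{\lambda\langle z,z\rangle}L.\tag{9}$$

The claim is clear for $y\in Q$. For $y\notin Q$, the values $\langle y,v\rangle$ lie in $\{0,\pm1\}$, and at most one of them is $-1$. So their mean $\mu$ lies in $[-1/L,1]$, and their mean square is at least $|\mu|$. By (9), $|\mu|(1-|\mu|)\le\eta/2$. Hence $\mu$ is within $\eta$ of $0$ or of $1$.

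**Step 2. If $\widehat Q\ne\widehat{Q'}$, then $\langle e_Q,e_{Q'}\rangle\le3\eta$. If $Q'\subseteq\widehat Q$, then $\widehat{Q'}=\widehat Q$.**

Let $\varphi=|Q'\cap\widehat Q|/L$. By Step 1, $|\langle e_Q,e_{Q'}\rangle-\varphi|\le\eta$. By Step 1 and (9),
$$\varphi(1-\varphi)(1-2\eta)^2\le\operatorname{Var}_{v\in Q'}\langle e_Q,v\rangle\le2\lambda/L\le\eta/2 .$$
So $\varphi(1-\varphi)\le\eta$, and either $\varphi\le2\eta$ or $\varphi\ge1-2\eta$.

In the first case, $\langle e_Q,e_{Q'}\rangle\le3\eta$. In the second case, $\langle e_Q-e_{Q'},e_Q-e_{Q'}\rangle\le8\eta$. Then $|\langle y,e_Q-e_{Q'}\rangle|\le\sqrt{8\lambda\eta}<1/2$ for every vertex $y$, and Step 1 gives $\widehat Q=\widehat{Q'}$.

**Step 3. Each vertex lies in at most $\lambda$ distinct quasi-cliques.**

Suppose $x$ lies in $r=\lambda+1$ distinct quasi-cliques $\widehat{Q_1},\dots,\widehat{Q_r}$. Cauchy–Schwarz for $x$ and $\sum e_{Q_i}$ gives
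$$r^2(1-\eta)^2\le\lambda(r+3\eta r^2).$$
Hence $1/(\lambda+1)\le(3\lambda+2)\eta\le2/(25\lambda)$, which is false.

**Step 4. Let $z$ be a vertex or a vector $e_Q$. Any set $Y$ of $D_0$ vertices with $\langle z,y\rangle\ge1/2$ for all $y\in Y$ contains a clique.**

Write the principal submatrix on $Y$ as $M_Y=\lambda I+A_+-A_-$, where $A_\pm$ are the adjacency matrices of the graphs formed by the entries $\pm1$. Let $\bar d$ be the average degree of the graph of $A_+$. Since $\langle z,z\rangle\le\lambda$, Cauchy–Schwarz for $z$ and $\sum_{y\in Y}y$ gives $D_0^2/4\le\lambda D_0(\lambda+\bar d)$. So $\bar d\ge d_1$.

The matrix $\lambda I-A_-$ is the direct sum of the restrictions of $M_Y$ to the colour classes, so it is positive semidefinite. By Perron–Frobenius, $\|A_-\|\le\lambda$. Therefore $A_+=M_Y-\lambda I+A_-\succeq-2\lambda I$. The quoted theorem gives a complete subgraph on at least $(2\lambda)^7\ge L$ vertices.

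**Step 5. The decomposition.**

Let the rows of $H$ be the indicator vectors of the distinct quasi-cliques, and put $S=M-H^TH$. By Step 3, $S$ has nonnegative diagonal. Fix a vertex $x$. Every $y\ne x$ with $S_{xy}\ne0$ falls into one of four cases.

- *$M_{xy}=-1$.* There are at most $\lambda^2$ such $y$. Otherwise, let $w$ be the sum of $r=\lambda^2+1$ of them. They all have the colour of $x$, so $\langle w,w\rangle\le\lambda r$. Also $\langle x,w\rangle=-r$. This gives $r^2\le\lambda^2r$, a contradiction.
- *$M_{xy}=1$ and no quasi-clique contains both $x$ and $y$.* A clique $Q$ of such vertices would satisfy $\{x\}\cup Q\subseteq\widehat Q$, which is impossible. By Step 4 with $z=x$, there are fewer than $D_0$ such $y$.
- *$M_{xy}=0$ and some quasi-clique $\widehat Q$ contains both.* Fix $\widehat Q$. A clique $Q'$ of such vertices would satisfy $x\in\widehat Q=\widehat{Q'}$ by Step 2, although $\langle x,e_{Q'}\rangle=0$. By Step 4, each $\widehat Q$ accounts for fewer than $D_0$ such $y$.
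- *Two distinct quasi-cliques contain both $x$ and $y$.* By Step 2, their intersection contains no clique. By Step 4, it has fewer than $D_0$ elements.

By Step 3, we may take $D=\lambda^2+\big(1+\lambda+\binom\lambda2\big)D_0=O(\lambda^{14})$. ∎

**Lemma 8.** Put $C_\lambda=2(1+D+D^2)=O(\lambda^{28})$. Every $k$-positive admissible matrix $M$ on a set $V$ satisfies
$$|V|\le\max\{R_p(\lambda),C_\lambda\}\operatorname{rank}M .$$

*Proof.* Write $M=H^TH+S$ as in Lemma 7. Let $V_0$ index the zero rows of $S$, and let $V_1=V\setminus V_0$.

The restriction $M_0$ of $M$ to $V_0$ is a principal submatrix of $H^TH$. So it is admissible and positive semidefinite. With $r_0=\operatorname{rank}M_0$, we get $|V_0|\le R_p(\lambda)r_0$. Choose an $r_0$-dimensional subspace $W_0\subseteq\mathbb R^{V_0}$ on which $M_0$ is positive definite.

Join distinct $x,y\in V_1$ if $S_{xy}\ne0$. Call a set *positive* if it is an edge of this graph, or a singleton $\{x\}$ with $S_{xx}>0$. Every vertex of $V_1$ lies in a positive set. Since the diagonal of $S$ is nonnegative, every positive set supports a vector $w$ with $w^TSw>0$.

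Take a maximal family of disjoint positive sets with no edges between them, and let $r_1$ be its size. Every vertex of $V_1$ is within distance $2$ of the union of the family, so $|V_1|\le C_\lambda r_1$. The corresponding vectors span an $r_1$-dimensional subspace $W_1\subseteq\mathbb R^{V_1}$ on which $S$ is positive definite.

For $w=w_0+w_1\in W_0\oplus W_1$, we have $w^TMw=\|Hw\|^2+w_1^TSw_1$. This is positive if $w_1\ne0$. It is also positive if $w_1=0$ and $w_0\ne0$. Hence $\operatorname{rank}M\ge r_0+r_1$, while $|V|\le R_p(\lambda)r_0+C_\lambda r_1$. ∎

*Proof of Theorem 1(b).* Take $N$ unit vectors in $\mathbb R^d$ with inner products in $\{\alpha,\beta\}$. We use the structure theorem [10, Theorem 1.7]. It gives a constant $\Delta=\Delta(\alpha,\beta)$ such that, after at most $\Delta$ vectors are deleted, the graph of pairs with inner product $\beta$ differs from a complete $p$-partite graph in at most $\Delta$ edges at each vertex. Empty parts are allowed.

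Colour the remaining vectors by these parts. Let $G$ be their Gram matrix, let $K$ be as in (3), and put
$$M=\frac{G}{\alpha-\beta}-K .$$
Then $M$ is admissible, has at most $\Delta$ nonzero off-diagonal entries in each row, and has rank at most $d+p$. Its quadratic form is nonnegative on $\ker K$, so it has at most $p$ negative eigenvalues.

Consider the vertex sets of size at most $k$ on which $M$ is not positive semidefinite. Take a maximal family of such sets that are disjoint and have no nonzero entries between them. Each member contributes a negative direction, so the family has at most $p$ members. Delete these sets and their neighbours, at most $pk(\Delta+1)$ vertices in all. By maximality, the remaining matrix is $k$-positive. Lemma 8 gives
$$N\le\max\{R_p(\lambda),C_\lambda\}\,(d+p)+\Delta+pk(\Delta+1).$$

If $p\ge\lambda C_\lambda$, then $R_p(\lambda)\ge p/\lambda\ge C_\lambda$ by Lemma 3. Hence $N_{\alpha,\beta}(d)\le R_p(\lambda)d+O(1)$. Together with the lower bound [10, Proposition 2.2], this shows that the limit exists and equals $R_p(\lambda)$. Lemma 3 gives the stated estimates for it. Since $\lambda C_\lambda=O(\lambda^{29})$, the proof is complete. ∎

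## 7. What remains open

Theorem 1 leaves the range $c\lambda^2<p<C\lambda^{29}$ undecided, and we have not tried to optimize the exponent $29$. It does not treat non-integer $\lambda$. Where the conjecture fails, we have not determined $\lim N_{\alpha,\beta}(d)/d$ or shown that this limit exists.

## References

1. I. Balla, F. Dräxler, P. Keevash and B. Sudakov, Equiangular lines and spherical codes in Euclidean space, *Invent. Math.* 211 (2018), 179–212.
2. A. Barg, A. Glazyrin, K. A. Okoudjou and W.-H. Yu, Finite two-distance tight frames, *Linear Algebra Appl.* 475 (2015), 163–175.
3. C. Bordenave and B. Collins, Eigenvalues of random lifts and polynomials of random permutation matrices, *Ann. of Math.* 190 (2019), 811–875. Numbering as in arXiv:1801.00876.
4. B. Bukh, Bounds on equiangular lines and on related spherical codes, *SIAM J. Discrete Math.* 30 (2016), 549–554.
5. M.-Y. Cao, J. H. Koolen, J.-Y. Liu and Q. Yang, A structure theory for signed graphs with fixed smallest eigenvalue, arXiv:2602.20783.
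6. A. Glazyrin and W.-H. Yu, Upper bounds for $s$-distance sets and equiangular lines, *Adv. Math.* 330 (2018), 810–833.
7. A. J. Hoffman, On spectrally bounded graphs, in *A Survey of Combinatorial Theory*, North-Holland, 1973, 277–283.
8. Z. Jiang and A. Polyanskii, Forbidden induced subgraphs for graphs and signed graphs with eigenvalues bounded from below, arXiv:2111.10366.
9. Z. Jiang, J. Tidor, Y. Yao, S. Zhang and Y. Zhao, Equiangular lines with a fixed angle, *Ann. of Math.* 194 (2021), 729–743.
10. Z. Jiang, J. Tidor, Y. Yao, S. Zhang and Y. Zhao, Spherical two-distance sets and eigenvalues of signed graphs, *Combinatorica* 43 (2023), 203–232. Numbering as in arXiv:2006.06633.
11. Z. Jin, A. Milojević, I. Tomon and S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.
12. H. K. Kim, J. H. Koolen and J. Y. Yang, A structure theory for graphs with fixed smallest eigenvalue, *Linear Algebra Appl.* 504 (2016), 1–13.
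13. A. Neumaier, Distance matrices, dimension, and conference graphs, *Indag. Math.* 43 (1981), 385–391.
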